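\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newenvironment{Proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\def \R {\mathbb{R}}
\def \Z {\mathbb{Z}}
\def \Prob {\mathbb{P}}
\def \g {\gamma}
\def \e {\epsilon}
\def \s {\sigma}
\def \dist {\mathrm{dist}}
\def \St {\mathrm{St}}

\begin{document}

\title{On the Thin Fundamental Group of a Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The thin fundamental group $\pi_1^1(M,*)$ of a smooth manifold consists of its smooth based loops, up to smooth homotopies of rank at most one. It is the domain of holonomy, and the group of objects of the thin fundamental categorical group. We prove that, as an abstract group, it determines $M$ up to homeomorphism. For connected manifolds of dimension at least two, every group morphism $\pi_1^1(M,*)\to\pi_1^1(N,*)$ is induced by a continuous map, and every isomorphism by a unique homeomorphism. Conversely, homeomorphic manifolds of dimension other than four have isomorphic thin fundamental groups, whether or not they are diffeomorphic. As a first step, we show that a smooth loop along which every connection has trivial holonomy is contractible by a $C^\infty$ homotopy of rank at most one.
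\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification} {\it 53C29 (primary); 20E08, 57R55 (secondary)}

\tableofcontents

\section*{Introduction}

Principal $G$-bundles with connection over a manifold $M$ can be described as smooth morphisms from the thin fundamental group $\pi_1^1(M,*)$ to $G$; see \cite{Ba,CP1}. Higher gauge theory extends this description to surfaces \cite{MP,SW}. For that purpose Faria Martins and Picken \cite{FP} constructed the thin fundamental categorical group $\mathcal{P}_2(M,*)$, whose group of objects is $\pi_1^1(M,*)$. In these results the manifold is given, and the thin groups encode geometric structures on it. The thin groups are also invariants of $M$ \cite{CP2}, and one would like to know how strong they are. It is not obvious that $\pi_1^1(M,*)$, without its smooth structure, can even distinguish $\R^2$ from $\R^3$.

Our main result (Thm.~\ref{MAIN}) is that, outside dimension four, two manifolds have isomorphic thin fundamental groups if and only if they are homeomorphic. The reconstruction of $M$ works in every dimension $\geq 2$, and it applies to maps as well as to spaces. Every morphism between thin fundamental groups comes from a continuous map, and every isomorphism from a unique homeomorphism, with no continuity assumed of the morphism. Thus $\pi_1^1$ separates homotopy equivalent lens spaces which are not homeomorphic, and it separates $\R^3$ from the Whitehead manifold. On the other hand, although it is defined by means of smooth loops and smooth homotopies, it is the same group for all the exotic $7$-spheres.

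The closest earlier results known to us are those of Eda \cite{E1,E2}, who proved that certain wild one-dimensional spaces are determined by their ordinary fundamental groups. They rest on an argument of Higman \cite{Hi}, related to one of Dudley \cite{D}, which plays infinite products of small loops against morphisms to free groups. We use that argument too. However, $\pi_1^1(M,*)$ has too few morphisms to free groups, since a loop can pass through any prescribed point. We replace them by morphisms which are defined almost surely, obtained by deleting a randomly placed grid of codimension two.

The converse requires homeomorphisms which are not smooth, but which carry smooth paths to paths having a smooth parametrisation. We first use the theorems of Sullivan \cite{Su} and of Kirby and Siebenmann \cite{KS} to confine the singularities of a homeomorphism to a hypersurface. We then make the hypersurface so rough that no smooth path can follow it.

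Both directions depend on knowing when a smooth loop is trivial in $\pi_1^1(M,*)$. Hambly and Lyons \cite{HL} characterised the loops with trivial iterated integrals as the tree-like ones, and Tlas \cite{T} contracted $C^1$ loops with trivial holonomy by $C^1$ homotopies of rank at most one; see also \cite{Me,BL}. The definition in \cite{CP1,FP} asks for a $C^\infty$ homotopy. We construct one in \ref{reducedloops}.

In the last subsection we draw consequences for $\mathcal{P}_2(M,*)$ and state what remains open, notably the converse in dimension four.

\section{Preliminaries}

Manifolds are smooth, second countable, connected, without boundary, and of dimension at least two. Each is embedded as a closed submanifold of some $\R^n$, where lengths and distances are measured.

\subsection{Tracks and trees}

\subsubsection{The thin fundamental group}

Two smooth paths $[0,1]\to M$ are {\it rank-1 homotopic} if they are joined by a smooth homotopy, with fixed end points, whose differential has rank at most one everywhere. The equivalence classes $[\g]$ are called {\it tracks}. They form a groupoid under concatenation, and $\pi_1^1(M,*)$ is its group at the base point $*$.

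Fix a smooth function $\beta\colon\R\to[0,1]$ which is $0$ on $(-\infty,0]$, is $1$ on $[1,\infty)$, is strictly increasing in between, and satisfies $\beta(1-t)=1-\beta(t)$. Paths are composed with $\beta$ before being concatenated. In \cite{CP1,FP} paths and homotopies are required to be stationary near the boundary. This gives the same groupoid, since we can substitute $\beta(3t-1)$ for each variable $t$, and since linear interpolation between two smooth reparametrisations of a path has rank at most one.

\subsubsection{The tree of reduced paths}\label{trees}

An $\R$-tree is a geodesic metric space in which any two points $z,z'$ are joined by only one arc, the segment $[z,z']$. In the following theorem, the first two statements are due to Berestovskii and Plaut \cite{BP}, and the third to Hambly and Lyons \cite{HL}.

\begin{Theorem}\label{tree}
Let $*\in\R^n$. There are a complete $\R$-tree $(T,d)$, a point $o\in T$, a $1$-Lipschitz map $\tau\colon T\to\R^n$ with $\tau(o)=*$, and a group $\Lambda$ of isometries of $T$, such that:
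\begin{enumerate}
\item $\Lambda$ acts freely, and its orbits are the fibres of $\tau$.
\item $\tau$ preserves the lengths of rectifiable paths. Every rectifiable path in $\R^n$ has exactly one rectifiable lift starting at a given point over its initial point.
\item Two rectifiable paths starting at $*$ have the same iterated integrals if and only if their lifts from $o$ have the same end point.
\end{enumerate}
\end{Theorem}

A rectifiable loop is {\it tree-like} if its lift is closed. A rectifiable path is {\it reduced} if its lift runs monotonically along a segment; injective paths are reduced. The {\it reduction} of a path is the projection of the segment joining the ends of its lift. A path is homotopic to its reduction inside its own image. We identify $g\in\Lambda$ with the reduced loop $\tau[o,go]$, and write $|g|=d(o,go)$. For $*\in M\subset\R^n$, the points $z$ with $\tau[o,z]\subset M$ form a closed subtree $T_M$.

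We need some standard facts about trees; see \cite{Ch}. Each $g\neq1$ in $\Lambda$ translates a unique line $A_g$, its axis, by an amount $\|g\|>0$. We have
\begin{equation}\label{axis}
d(z,gz)=\|g\|+2d(z,A_g),\qquad \|gg'\|\geq 2d(A_g,A_{g'}),
\end{equation}
where $\|1\|=0$. The segment $[z,gz]$ contains the segment from $z$ to $A_g$, followed by a segment of $A_g$ of length $\|g\|$. Finally, a family of closed subtrees of $T$ which meet pairwise, and one of which is bounded, has a common point.

\begin{Lemma}\label{unique}
Let $z,z'\in T$, and let $g_k\in\Lambda$ be non-trivial. If $d(z,A_{g_k})\to0$ and the diameter of $\tau[z',g_kz']$ tends to $0$, then $z=z'$.
\end{Lemma}
\begin{Proof}
The segment $[z',z]$ lies in the union of $A_{g_k}$ and the segments from $z'$ and from $z$ to $A_{g_k}$. The first two of these three sets project into $\tau[z',g_kz']$, and the length of the third tends to $0$. So $\tau$ is constant on $[z',z]$, which therefore has length zero.
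\end{Proof}

\subsection{Cutting a smooth path}

From now on, an estimate containing $\eta$ is asserted for every $\eta>0$. Its constant may depend on $\eta$, on the path and on the order of differentiation.

Given a rectifiable path $\g$ and an interval $I\subset[0,1]$, let $\g_I$ be the restriction of $\g$ to the closure of $I$, reparametrised affinely by $[0,1]$. Let $\ell_I$ be its length. If $\g$ is smooth, then for $k\geq1$ we have
\begin{equation}\label{interp}
\sup|\g_I^{(k)}|=O(\ell_I^{1-\eta}),
\end{equation}
uniformly in $I$. Indeed, $u=\g_I-\g_I(0)$ is bounded by $\ell_I$, and its $C^r$ norm is bounded independently of $I$. Apply the inequality $\|u\|_{C^k}\leq C\|u\|_{C^0}^{1-k/r}\|u\|_{C^r}^{k/r}$ with $r$ large.

\subsubsection{Straight pieces}

The {\it gaps} of a closed set $Z\subset[0,1]$ containing $0$ and $1$ are the components of its complement.

\begin{Definition}[Cut]
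Such a set $Z$ is a cut of $\g$ if the lengths $\ell_I$ of $\g$ over the gaps are positive, they add up to the length of $\g$, and only $O(\e^{-\eta})$ of them are $\geq\e$, for $0<\e<1$. The paths $\g_I$ are the pieces of the cut.
\end{Definition}
The last condition is equivalent to $\sum\ell_I^\eta<\infty$ for all $\eta>0$. It implies that
\begin{equation}\label{tail}
\sum_{\ell_I<\e}\ell_I=O(\e^{1-\eta}).
\end{equation}

Call a smooth path $c$ {\it straight} if $c'$ never vanishes and $|c'(s)-c'(t)|\leq\frac12|c'(s)|$ for all $s,t$. If $v$ is its initial unit tangent, then $\langle c',v\rangle\geq\frac13\max|c'|$. In particular every chord of $c$ is at least a third of the corresponding arc. Subpaths of straight paths are straight. The next proof follows Yomdin's method of polynomial approximation \cite{Y}.

\begin{Lemma}\label{straight}
Every smooth path $\g$ has a cut whose pieces are straight.
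\end{Lemma}
\begin{Proof}
As gaps, take the interiors of the maximal closed dyadic intervals on which $\g$ is straight. They cover all but countably many of the points where $\g'\neq0$, so their lengths add up correctly. We count those $J$ with $\ell_J\geq\e$.

Fix $r$. Divide $[0,1]$ into $O(\e^{-1/r})$ equal dyadic blocks, on each of which $\g'$ is within $\e/100$ of a vector-valued polynomial $Q$ of degree less than $r$. Only $O(\e^{-1/r})$ of the $J$ contain a block. For any other, the dyadic parent $\hat J$ lies in a block, and $|\g'|\geq\e$ somewhere on $\hat J$.

Suppose that all complex roots of the non-zero components of $Q$ are at distance at least $200r|\hat J|$ from $\hat J$. Factorising the components gives $|Q(s)-Q(t)|\leq|Q(s)|/100$ on $\hat J$. Then $\g$ is straight on $\hat J$, contradicting maximality. So $\hat J$ is within $200r|\hat J|$ of a root. This leaves a bounded number of possibilities for each block and each value of $|J|$. Since $|J|\geq\e/\max|\g'|$, the total is $O(\e^{-1/r}\log(2/\e))$.
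\end{Proof}

\subsubsection{Reassembling the pieces}

\begin{Lemma}\label{glue}
Let $u\colon[0,1]\to\R^n$ be continuous, and let $Z$ be closed and contain $0$ and $1$. Suppose that:
\begin{enumerate}
\item On the closure of each gap $u$ is smooth, and all its derivatives vanish at both ends.
\item For each $k\geq1$ and $\e>0$, there are only finitely many gaps on which $\sup|u^{(k)}|\geq\e$.
\item For $t<t'$ in $Z$, the distance $|u(t)-u(t')|$ is at most the sum of the lengths of $u$ over the gaps in $[t,t']$.
\end{enumerate}
Then $u$ is smooth, and all its derivatives vanish on $Z$.
\end{Lemma}
\begin{Proof}
Let $v$ be $u'$ on the gaps and $0$ on $Z$. It is the sum of a series of smooth functions with non-overlapping supports, which converges in every $C^k$. So $v$ is smooth and vanishes to infinite order on $Z$. Moreover $|u(t)-u(t')|\leq\int_t^{t'}|v|$ for all $t<t'$. Hence $u'=v$ on $Z$ as well.
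\end{Proof}

A rectifiable path is {\it smoothable} if it has the same arc-length parametrisation as some smooth path. It may have corners, at which the smooth path stops. For real functions, smoothability was characterised in \cite{LP}.

\begin{Lemma}\label{criterion}
Suppose that a rectifiable path $\g$ has a cut with smooth pieces, such that $\sup|\g_I^{(k)}|=O(\ell_I^{1/2})$ for each $k\geq1$. Then $\g$ is smoothable.
\end{Lemma}
\begin{Proof}
Number the gaps by decreasing length $\ell_i$, so that $\ell_i=O(i^{-r})$ for every $r$. Reparametrise $\g$ so that the $i$-th gap lasts at least a constant times $i^{-2}$, and is traversed as an affine copy of $\g_I\circ\beta$. The $k$-th derivative on it is $O(i^{2k}\ell_i^{1/2})$, so lemma \ref{glue} applies.
\end{Proof}

\subsection{The thin fundamental group as a group of reduced loops}\label{reducedloops}

\begin{Theorem}\label{faithful}
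The reduction of a smooth path is smoothable. For a smooth loop $\g$ in $M$, the following are equivalent:
\begin{enumerate}
\item $\g$ is rank-1 homotopic to a constant loop.
\item Every connection on a principal bundle over $M$ has trivial holonomy along $\g$.
\item $\g$ is tree-like.
\end{enumerate}
\end{Theorem}

The first condition implies the second by \cite{CP1}. The second implies the third by theorem \ref{tree}, since iterated integrals are components of holonomies of nilpotent connections. To prove the rest, fix a non-constant smooth path $\g$ starting at $*$. Let $\tilde\g$ be its lift from $o$, and let $R\subset T_M$ be the image of $\tilde\g$, a compact subtree.

\subsubsection{Vertices and edges}

Let $Z_0$ be a cut of $\g$ with straight pieces, and put $V_0=\tilde\g(Z_0)$. Deleting the gaps with $\ell_I\geq\e$ leaves $O(\e^{-\eta})$ intervals, whose total length under $\g$ is given by (\ref{tail}). Hence $V_0$ can be covered by $O(\e^{-\eta})$ balls of radius $\e$.

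Let $V\supset V_0$ be the set of medians of triples of points of $V_0$. The median is Lipschitz, so $V$ is compact and has the same covering property. Every point of $R$ lies between two points of $V_0$, so $V$ contains all branch points of $R$.

Put $Z=\tilde\g^{-1}(V)$. Each gap of $Z$ lies in a gap of $Z_0$. It is therefore mapped bijectively onto an open segment which has its ends in $V$ and is a component of $R\setminus V$. We call these components {\it edges}, and write $\ell_e$ for the length of the edge $e$.

The set $Z$ is again a cut. Indeed, $V$ meets every segment in a set of length zero. Also, a gap with $\ell_I\geq\e$ lies in one of $O(\e^{-\eta})$ gaps of $Z_0$, and each of these contains $O(\e^{-\eta})$ such gaps, by the covering property of $V$.

\subsubsection{Stopping at the vertices}

Put $\e_j=2^{-2^j}$. Let $\mathcal{Q}_0$ be the trivial partition of $[0,1]$. For $j\geq1$, let $\mathcal{Q}_j$ be the partition by the end points of those gaps of $Z$ with $\ell_I\geq\e_j$. Let $\nu_j$ be the product of the numbers of intervals in $\mathcal{Q}_0,\dots,\mathcal{Q}_j$. As $Z$ is a cut, we have
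\begin{equation}\label{nu}
\log\nu_j=o(2^j).
\end{equation}
Assign to each $J\in\mathcal{Q}_j$ a time interval $J^*$, starting with $[0,1]^*=[0,1]$, and dividing $J^*$ equally, in order, among the members of $\mathcal{Q}_{j+1}$ contained in $J$. Then $|J^*|\geq1/\nu_j$. Let $\phi_j\colon[0,1]\to[0,1]$ map each $J^*$ onto $J$ by an affine copy of $\beta$. Consider the rank-1 homotopies
$$H_j(t,s)=\g\big((1-\beta(s))\phi_j(t)+\beta(s)\phi_{j+1}(t)\big),\qquad s\in\R.$$

The homotopy $H_j$ is stationary on $J^*$ unless $J$ is subdivided in $\mathcal{Q}_{j+1}$. In that case $\ell_J=O(\e_j^{3/4})$ by (\ref{tail}). On such a $J^*$, the map $H_j$ is $\g_J$ composed with a function whose derivatives of order $k$ are $O(\nu_{j+1}^k)$. By (\ref{interp}) and (\ref{nu}),
$$\|H_j-\g\phi_j\|_{C^k}=O(\e_j^{1/2}\nu_{j+1}^k)=O(\e_j^{1/4}).$$
It follows that the series
$$\g\phi_0(t)+\sum_{j\geq0}\Big(H_j\big(t,2^{j+1}(s-1)+2\big)-\g\phi_j(t)\Big)$$
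converges in every $C^k$. It performs $H_j$ while $s\in[1-2^{-j},1-2^{-j-1}]$, so it is a rank-1 homotopy. It ends at $\tau\circ y$, where $y\colon[0,1]\to R$ is the uniform limit of the $\tilde\g\phi_j$.

For an edge $e$, let $j(e)$ be the least $j\geq1$ with $\ell_e\geq\e_j$. The closure of a gap $I$ over $e$ belongs to $\mathcal{Q}_{j(e)}$, and is never subdivided afterwards. On its time interval $I^*$ the path $\tau y$ is an affine copy of $\g_I\circ\beta$. By (\ref{nu}),
\begin{equation}\label{time}
|I^*|^{-1}\leq\nu_{j(e)}=O(\ell_e^{-\eta}).
\end{equation}
Outside the intervals $I^*$ the path $y$ takes its values in $V$.

Next we arrange that all passages over an edge have the same parametrisation. For each $e$ choose one gap over it, and let $c_e$ be the corresponding piece of $\g$, reversed if necessary so that its lift runs away from $o$. For any gap $I$ over $e$ we have $\g_I=c_e\circ\chi_I$, where $\chi_I$ is a diffeomorphism of $[0,1]$. Let $v$ be the initial unit tangent of $c_e$. The function $\langle c_e,v\rangle/\ell_e$ has derivative at least $1/3$. By (\ref{interp}), all its derivatives are $O(\ell_e^{-\eta})$, as are those of $\langle\g_I,v\rangle/\ell_e$. Hence $\|\chi_I\|_{C^k}=O(\ell_e^{-\eta})$.

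On $I^*$, interpolate linearly between $\chi_I\circ\beta$ and either $\beta\circ\beta$ or $\beta\circ(1-\beta)$, according to the orientation, and compose with $c_e$. By (\ref{interp}) and (\ref{time}), the change in the path has $C^k$ norm $O(\ell_e^{1-\eta})$, and it vanishes to infinite order at the ends of $I^*$. So these changes can be made on all the $I^*$ at once, giving a smooth rank-1 homotopy. We continue to write $\tau\circ y$ for the resulting path.

\subsubsection{The contraction}

Define $a_j>0$ by $\log(1/a_j)=\big(2^j\log(2^j\nu_j)\big)^{1/2}$. By (\ref{nu}), for every $k$,
\begin{equation}\label{weights}
a_j(2^j\nu_j)^k\to0\qquad\textrm{and}\qquad \e_{j-1}a_j^{-k}\to0.
\end{equation}
Give the edge $e$ the new length $a_e=a_{j(e)}$, with the coordinate $\xi\in[0,a_e]$ in which $\tau$ reads $c_e(\beta(\xi/a_e))$. The sum of the $a_e$ is finite. Let $\mu(z)$ be the total new length of the edges, or parts of edges, in $[o,z]$. The function $\mu$ is continuous on $R$, and strictly increasing along each segment $[o,z]$.

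Put $D_0=\tau$. For $k\geq1$ let $D_k\colon R\to\R^n$ be $d^k\tau/d\xi^k$ on the edges and $0$ on $V$. On $e$ we have $|D_k|=O(\ell_e^{1/2}a_e^{-k})$, which tends to $0$ by (\ref{weights}). So $D_k$ is continuous. By lemma \ref{glue}, on each segment $[o,z]$ the map $\tau$ is a smooth function of $\mu$, with derivatives $D_k$. Taking $z=\tilde\g(1)$ shows that the reduction of $\g$ is smoothable.

The function $b=\mu\circ y$ is smooth too, by the same lemma. On $I^*$ it is a constant plus an affine copy of $\pm a_e\beta$, so its $k$-th derivative is $O(a_e\nu_{j(e)}^k)$, which tends to $0$. The third hypothesis holds because every edge in $[y(t),y(t')]$ is traversed between the times $t$ and $t'$.

Suppose now that $\g$ is a tree-like loop, so that $b(0)=b(1)=0$. Let $z(t,s)$ be the point of $[o,y(t)]$ at which $\mu=sb(t)$. It depends continuously on $(t,s)\in[0,1]^2$. We claim that, for $s<1$ and $k\geq0$,
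\begin{equation}\label{chain}
d(D_k\circ z)=(D_{k+1}\circ z)\,d(sb).
\end{equation}
If $b(t)>0$, then $z(t',s')$ stays in the fixed segment $[o,y(t)]$ for $(t',s')$ near $(t,s)$, and (\ref{chain}) is the chain rule. If $b(t)=0$, then Taylor's formula gives $|D_k(z(t',s'))-D_k(o)|\leq b(t')^2\sup|D_{k+2}|$, and both sides of (\ref{chain}) vanish.

By (\ref{chain}), the partial derivatives of $\tau\circ z$ of every order exist and extend continuously to the closed square. Its differential is $(D_1\circ z)\,d(sb)$, which has rank at most one. So $\tau\circ z$ is a rank-1 homotopy from the constant loop to $\tau\circ y$. This proves theorem \ref{faithful}.

\begin{Corollary}\label{subtree}
The tracks of $M$ starting at $*$ form a subtree $P_M\subset T_M$, and $\pi_1^1(M,*)$ is a subgroup of $\Lambda$ which preserves it. The projections of the segments of $P_M$ are exactly the reduced smoothable paths in $M$.
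\end{Corollary}

We will often use the following observation. Let $p\in P_M$, and let $a$ be a smoothly embedded circle based at $\tau(p)$. The periodic path around $a$ is locally injective, so it lifts to a line through $p$. Hence $p[a]p^{-1}$ is non-trivial, and its axis passes through $p$.

\section{Morphisms of thin fundamental groups}

\subsection{Morphisms induced by continuous maps}

\begin{Definition}
A continuous map $f\colon M\to N$ induces the group morphism $h\colon\pi_1^1(M,*)\to\pi_1^1(N,*)$ if there is a map $F\colon P_M\to T_N$, continuous on each segment, such that $\tau\circ F=f\circ\tau$ and $F(gp)=h(g)F(p)$ for all $g$ and $p$.
\end{Definition}
The point $F(o)$ is a reduced path $q$ from the base point of $N$ to $f(*)$. The definition implies that, for a reduced smooth loop $\g$, the loop $h[\g]$ is obtained from $q\,(f\circ\g)\,q^{-1}$ by erasing the parts which are retraced in $T_N$.

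\begin{Definition}[Admissible homeomorphism]
A homeomorphism is admissible if both it and its inverse take reduced smoothable paths to reduced smoothable paths.
\end{Definition}

The following is the main theorem of this article. Its three parts are proved in \ref{part1}, \ref{part2} and \ref{part3}.

\begin{Theorem}\label{MAIN}
Let $M$ and $N$ be connected smooth manifolds of dimension at least two.
\begin{enumerate}
\item Every morphism of abstract groups $\pi_1^1(M,*)\to\pi_1^1(N,*)$ is induced by a continuous map $M\to N$.
\item Every isomorphism is induced by a unique continuous map, and this map is a homeomorphism. The homeomorphisms which occur are exactly the admissible ones, and they are locally H\"older, as are their inverses. The outer automorphism group of $\pi_1^1(M,*)$ is the group of admissible homeomorphisms of $M$.
\item If $\dim M\neq4$, then $\pi_1^1(M,*)$ and $\pi_1^1(N,*)$ are isomorphic if and only if $M$ and $N$ are homeomorphic.
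\end{enumerate}
\end{Theorem}

\subsection{Constructing a map from a morphism}\label{part1}

Let $h\colon\pi_1^1(M,*)\to\pi_1^1(N,*)$ be any group morphism, where $N\subset\R^n$. Let $p\in P_M$, and identify a neighbourhood of $x=\tau(p)$ with $\R^m$, so that $x=0$. Let $\Omega$ be the Fr\'echet space of smooth maps $[0,1]\to\R^m$ which vanish to infinite order at $0$ and $1$. For $a\in\Omega$ put
$$h_p(a)=h(p[a]p^{-1})\in\Lambda.$$

\subsubsection{Infinite products}

\begin{Lemma}\label{products}
Suppose that loops $b_k\in\Omega$, integers $m_k\geq1$ and neighbourhoods $U_k$ of $0$ in $\Omega$ are chosen in the order $b_1,m_1,U_1,b_2,\dots$. If each $b_k$ is close enough to $0$, in terms of the earlier choices, then there are $u_k\in\Omega$ such that
$$[u_k]=[b_k][u_{k+1}]^{m_k}\qquad\textrm{and}\qquad u_{k+1}\in U_k.$$
\end{Lemma}
\begin{Proof}
The concatenation of $b$ with $m_k$ copies of $u$ can be written $Lb+L_ku$, where $L$ and $L_k$ are continuous linear operators on $\Omega$. Put
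$$u_k=Lb_k+L_kLb_{k+1}+L_kL_{k+1}Lb_{k+2}+\cdots.$$
Take a complete translation-invariant metric on $\Omega$, and let $U_{k-1}$ contain the closed ball of radius $r_k$, with $r_1=1$. It is enough that, for $k\leq j$, the term of $u_k$ containing $b_j$ be within $2^{-j}r_k$ of $0$. For each $j$ these are finitely many smallness conditions on $b_j$.
\end{Proof}

\subsubsection{Random grids}

Fix $\e>0$ and choose $v$ uniformly at random in $[0,\e]^n$. The walls $x_i\in v_i+\e\Z$ divide $\R^n$ into cubes. Let $g$ be a rectifiable loop. Almost surely its base point lies on no wall, and it misses the intersections of two walls, since its plane projections have area zero. By Banach's formula for the variation of a function, the expected number of times at which it meets a wall is at most $n\,\mathrm{length}(g)/\e$.

Joining the centres of the successive cubes visited by $g$ gives a loop $g^v$ in the dual lattice graph. Let $[g]_v$ be its homotopy class in this graph, and let $|g|_v$ be its number of edges after all backtracking is cancelled. For $g\in\Lambda$ we have
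\begin{equation}\label{expect}
\mathbb{E}\big(\e|g|_v\big)\leq\mathbb{E}\big(\mathrm{length}(g^v)\big)\leq n|g|.
\end{equation}
The graph is a deformation retract of the complement of the intersections of walls, and a loop is homotopic to its reduction inside its own image. Therefore, on any given countable subgroup of $\Lambda$, the map $g\mapsto[g]_v$ is almost surely a group morphism. Note that $|g^k|_v\geq\max(k,|g|_v)$ if $[g]_v\neq1$ and $k\geq1$.

\begin{Lemma}\label{lsc}
Let $g\in\Lambda$ and $B<|g|$. For all small $\e$ we have $\Prob(\e|g|_v>B)>2/3$.
\end{Lemma}
\begin{Proof}
Otherwise, by (\ref{expect}) and Markov's inequality, there are grids of arbitrarily small mesh for which both $\e|g|_v\leq B$ and $\mathrm{length}(g^v)\leq4n|g|$. Suitably parametrised, these loops $g^v$ converge uniformly to $g$. Their reductions have length at most $B$, so a subsequence of them converges to a loop $g'$ of length at most $B$. Iterated integrals are continuous under uniform convergence with bounded length. Hence $g$ and $g'$ have the same iterated integrals, and theorem \ref{tree} gives $|g|\leq B$.
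\end{Proof}

The next lemma is an almost sure version of the argument of Higman and Dudley \cite{Hi,D}.

\begin{Lemma}\label{higman}
For fixed $\e$, we have $\Prob([h_p(a)]_v\neq1)\to0$ as $a\to0$ in $\Omega$.
\end{Lemma}
\begin{Proof}
Suppose that this probability is at least $\delta>0$ for loops arbitrarily close to $0$. Apply lemma \ref{products} with such loops $b_k$, choosing $m_k$ so large that
$$\Prob\Big(m_k-\sum_{i\leq k}|h_p(b_i)|_v<k\Big)\leq2^{-k}.$$
Almost surely, $[\,\cdot\,]_v$ is a morphism on the group generated by the $h_p(b_k)$ and $h_p(u_k)$. If $[h_p(u_{k+1})]_v\neq1$, then the first $k$ relations of lemma \ref{products} give
$$|h_p(u_1)|_v\geq m_k-\sum_{i\leq k}|h_p(b_i)|_v.$$
By the Borel--Cantelli lemma, the right-hand side almost surely tends to infinity. So, almost surely, $[h_p(u_k)]_v=1$ for all large $k$, and hence $[h_p(b_k)]_v=1$ for all large $k$. This contradicts the choice of the $b_k$.
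\end{Proof}

\subsubsection{The image of a small loop}

\begin{Proposition}\label{bounded}
The function $|h_p|$ is bounded on a neighbourhood of $0$ in $\Omega$. There is a point $q\in T_N$ such that $d(q,h_p(a)q)\to0$ as $a\to0$.
\end{Proposition}
\begin{Proof}
Suppose that $|h_p|$ is unbounded on every neighbourhood of $0$. Apply lemma \ref{products} with $m_k=1$ and the following choices. Take $b_k$ so that $g_k=h_p(b_1)\cdots h_p(b_k)$ has $|g_k|>k$. By lemma \ref{lsc}, take a mesh $\e$ for which $\Prob(\e|g_k|_v>k)>2/3$. By lemma \ref{higman}, take $U_k$ so that, for this mesh, $\Prob([h_p(u)]_v=1)>2/3$ for each $u\in U_k$. Since $h_p(u_1)=g_kh_p(u_{k+1})$, we get $\Prob(\e|h_p(u_1)|_v>k)>1/3$. Then (\ref{expect}) gives $n|h_p(u_1)|\geq k/3$ for every $k$, which is impossible.

So $|h_p|\leq B$ on some neighbourhood $U$. Choose decreasing neighbourhoods $U_k\subset U$ of $0$ such that the loop $(aa')^k$ lies in $U$ whenever $a,a'\in U_k$. Then $\|h_p(a)h_p(a')\|\leq B/k$, and taking $a'=0$ gives $\|h_p(a)\|\leq B/k$. For each $k$ and each $a\in U_k$ with $h_p(a)\neq1$, consider the closed $B/k$-neighbourhood in $T_N$ of the axis of $h_p(a)$. By (\ref{axis}) these subtrees meet pairwise, and each meets the closed ball of radius $B$ about $o$. So they have a common point $q$, and $d(q,h_p(a)q)\leq3B/k$ for $a\in U_k$.
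\end{Proof}

Call $x$ {\it essential} if $h_p(a)\neq1$ for loops $a$ arbitrarily close to $0$. This depends neither on the chart nor on the track $p$ ending at $x$. Let $X\subset M$ be the set of essential points.

\begin{Lemma}\label{pin}
Let $x\in X$, and let $q$ be as in proposition \ref{bounded}. For every $z\in T_N$,
$$2d(z,q)\leq\limsup_{a\to0}d(z,h_p(a)z).$$
In particular $q$ is unique.
\end{Lemma}
\begin{Proof}
Choose $a_k\to0$ with $g_k=h_p(a_k)\neq1$. By (\ref{axis}), both $\|g_k\|$ and $d(q,A_{g_k})$ tend to $0$. If the inequality fails, then $\limsup d(z,A_{g_k})<d(z,q)$. Hence some fixed non-degenerate subsegment of $[q,z]$ lies in $A_{g_k}$ for all large $k$. On it $\tau$ has the arbitrarily small periods $\|g_k\|$, so $\tau$ is constant there. This is impossible, since $\tau$ preserves length.
\end{Proof}

For $\tau(p)\in X$ we define $F(p)=q$. Uniqueness gives $F(gp)=h(g)F(p)$.

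\begin{Lemma}\label{cont}
Let $c_k$ be smooth paths which start at $x=\tau(p)$, end in $X$, and converge in $C^\infty$ to the constant path. Then $x\in X$, and
\begin{equation}\label{limit}
F(p[c_k])\to F(p).
\end{equation}
In particular $X$ is closed.
\end{Lemma}
\begin{Proof}
Let $U$ be an open neighbourhood of $0$ in $\Omega$. For large $k$, the loop $c_kac_k^{-1}$ lies in $U$ for all loops $a$ at $c_k(1)$ which are close enough to the constant one. Moreover $h_{p[c_k]}(a)=h_p(c_kac_k^{-1})$. So $h_p$ is not trivial on $U$, and $x\in X$. Given $\delta>0$, choose $U$ so that $h_p(U)$ moves $F(p)$ by at most $\delta$. Lemma \ref{pin}, applied at $p[c_k]$ with $z=F(p)$, gives $2d(F(p),F(p[c_k]))\leq\delta$ for large $k$.
\end{Proof}

\subsubsection{Extending over the inessential points}

This step is not needed when $h$ is injective, for then $X=M$.

Let $B\subset M\setminus X$ be a ball. We claim that $h_p(a)=1$ for every smooth loop $a$ in $B$ and every track $p$ ending at its base point. Take a smooth contraction of $a$ in $B$, and divide its domain into $k^2$ equal squares. The track $[a]$ is a product of conjugates of the images of their boundaries. If the claim failed, then for every $k$ one of these small loops would survive under $h$. They would accumulate at a point of $B$, and joining them to it by short segments would show that this point is essential.

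Use the induced Riemannian metric of $M$. Take a locally finite partition of unity $\{\chi_i\}$ on $M\setminus X$, subordinate to embedded geodesic balls $B_i$ with centres $x_i$ and radii at most $\frac12\dist(x_i,X)$. Let $e_i$ be a shortest geodesic from $x_i$ to $X$. For $\tau(p)\in B_i$ put
$$F_i(p)=F(p[c][e_i]),$$
where $c$ is any smooth path in $B_i$ from $\tau(p)$ to $x_i$. If $X$ is empty, take any path $e_i$ from $x_i$ to $*$, and put $F_i(p)=h(p[c][e_i])o$. By the claim, $F_i(p)$ does not depend on $c$. So $F_i$ is equivariant, and constant along lifts of smooth paths in $B_i$.

For $\tau(p)\notin X$, define $F(p)\in T_N$ as the barycentre of the points $F_i(p)$ with weights $\chi_i(\tau(p))$. This is the unique point $z$ minimising $\sum\chi_i(\tau(p))\,d(z,F_i(p))^2$. It is equivariant, depends continuously on the weights, and lies in any subtree containing the $F_i(p)$.

Now (\ref{limit}) holds for all $p$ and all smooth paths $c_k$ converging to the constant path at $\tau(p)$. If $\tau(p)\notin X$, this is the continuity of the barycentre. If $\tau(p)\in X$ and $c_k(1)\in B_i$, then $\dist(x_i,X)\leq2\dist(c_k(1),X)\to0$. Taking $c$ to be a geodesic, the paths $c_k\,c\,e_i$ converge to the constant path. So lemma \ref{cont} shows that $F_i(p[c_k])\to F(p)$, uniformly in these $i$, and the barycentres converge too.

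By equivariance $F$ covers a map $f\colon M\to N$. Applying (\ref{limit}) to short segments in a chart shows that $f$ is continuous. Applying it to short subpaths of a smooth path shows that $F$ is continuous along the lift of that path, hence on each segment of $P_M$. This proves the first part of theorem \ref{MAIN}.

\subsection{Isomorphisms}\label{part2}

Suppose that $h$ is an isomorphism. Small circles are non-trivial, so all points are essential, both for $h$ and for $h^{-1}$. Let $F,f$ and $F',f'$ be the maps constructed from $h$ and $h^{-1}$. By continuity on segments, $F[p,p']$ contains $[F(p),F(p')]$, and similarly for $F'$.

For $p\in P_M$, let $a_k\to0$ be embedded circles at $\tau(p)$, and put $g_k=p[a_k]p^{-1}$. The axis of $g_k$ passes through $p$, and $\tau[p,g_kp]$ is the circle $a_k$.

\subsubsection{The homeomorphism}

Suppose that $q=F(p)$ lies in $P_N$, and put $p'=F'(q)$. The segments $[q,h(g_k)q]$ lie in $P_N$, and their lengths tend to $0$. We have
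$$\tau[p',g_kp']\subset\tau F'[q,h(g_k)q]=f'\big(\tau[q,h(g_k)q]\big).$$
As $f'$ is continuous, the diameters of these sets tend to $0$. Lemma \ref{unique} gives $F'(F(p))=p$.

Now let $q$ be any point of $P_N$. It lies on the axis of some element of $\pi_1^1(N,*)$, say $h(g)$. The set $F(P_M)$ is a subtree preserved by $h(g)$, so it contains this axis. Thus $q=F(p)$ for some $p$, and by the previous paragraph $F'(q)=p\in P_M$. Hence $F'(P_N)\subset P_M$ and $FF'=\mathrm{id}$. By symmetry, $F$ and $F'$ are inverse bijections between $P_M$ and $P_N$. Therefore $f$ and $f'$ are inverse homeomorphisms.

If $f_1$ also induces $h$, by means of $F_1$, then $\tau[F_1(p),h(g_k)F_1(p)]$ lies in the image of $f_1\circ a_k$, whose diameter tends to $0$. Also $d(F(p),A_{h(g_k)})\to0$. So $F_1=F$ by lemma \ref{unique}, and $f_1=f$.

\subsubsection{The homeomorphisms which occur}

Being injective and continuous on segments, $F$ maps segments homeomorphically onto segments, and so does $F'$. By corollary \ref{subtree}, $f$ is admissible.

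Conversely, let $f$ be admissible. Two composable reduced paths can be written $c_1e$ and $e^{-1}c_2$, where $c_1c_2$ is reduced and represents their product. This description is preserved by $f$. So composition with $f$, applied to reduced paths, is an isomorphism between the groupoids of tracks. For any track $q$ from the base point of $N$ to $f(*)$, the map $F(p)=q\,[f\circ p]$ shows that $f$ induces the isomorphism $g\mapsto q\,[f\circ g]\,q^{-1}$.

Every isomorphism induced by $f$ has this form, with $q=F(o)$, since $F$ maps $[o,p]$ onto a segment lying over $f\circ p$. In particular, the automorphisms induced by the identity map are the inner ones. This identifies the outer automorphism group.

Finally, fix $p$ and a chart at $x=\tau(p)$. By proposition \ref{bounded}, there is an $r$ such that $|h_p|$ is bounded on the loops of sufficiently small $C^r$ norm. Let $y,y'$ be close to $x=0$, at distance $\delta>0$. Let $a$ be a round circle based at $y$ with diameter $[y,y']$, and let $c$ be the segment from $0$ to $y$. The loop $ca^kc^{-1}$ has $C^r$ norm $O(|y|+k^r\delta)$, which is sufficiently small for some $k$ of the order of $\delta^{-1/r}$. Since $F$ maps axes onto axes,
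$$|h_p(ca^kc^{-1})|\geq\|h_p(ca^kc^{-1})\|=k\,\mathrm{length}(f\circ a)\geq k|f(y)-f(y')|.$$
Hence $|f(y)-f(y')|=O(\delta^{1/r})$. The same applies to $f^{-1}$, and the second part of theorem \ref{MAIN} is proved.

\subsection{Homeomorphic manifolds}\label{part3}

In this subsection bounds are required only on compact subsets, and derivatives are taken in charts.

\subsubsection{Sparse singular sets}

\begin{Definition}
Let $S\subset M$ be closed and non-empty. A homeomorphism $f\colon M\to N$ is regular off $S$ if it is locally bi-Lipschitz, it is smooth outside $S$, and $|D^kf(x)|=O(\dist(x,S)^{1-k})$ for each $k\geq1$.
\end{Definition}
By the chain rule, $f^{-1}$ is then regular off $f(S)$. If $f'$ is regular off $f(S)$, then $f'\circ f$ is regular off $S$.

\begin{Definition}[Sparse set]
A closed set $S\subset M$ is sparse if, for every smooth path $\g$, the part of a straight subpath of $\g$ which lies within $\e$ of $S$ has length $O(\e^{1-\eta})$, uniformly in the subpath.
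\end{Definition}
A smooth hypersurface is never sparse, since it contains smooth paths.

\begin{Lemma}\label{admissible}
Let $f$ be regular off $S$. If $S$ and $f(S)$ are sparse, then $f$ is admissible.
\end{Lemma}
\begin{Proof}
A Lipschitz map from a tree to $N$ has a Lipschitz lift to $T_N$, obtained by lifting along segments. So $f$ and $f^{-1}$ preserve tree-like loops. They also preserve reduced paths, as these are the paths with no non-constant tree-like subloop. By symmetry it remains to show that $f\circ\g$ is smoothable for every smooth $\g$.

Take a cut of $\g$ with straight pieces. In each gap $J$, take the maximal dyadic subintervals $I$ of $J$ for which $\dist(\g(I),S)\geq\ell_I$. They cover the part of $J$ mapped outside $S$, and the rest has length zero since $S$ is sparse. If $I\neq J$, then its dyadic parent has length at most $4\ell_I$ under $\g$ and fails the condition. So all of $\g(I)$ lies within $8\ell_I$ of $S$. By sparseness, each $J$ contains $O(\e^{-\eta})$ intervals $I$ with $\e\leq\ell_I<2\e$. Only $O(\e^{-\eta})$ gaps $J$ contain any, so the intervals $I$ are the gaps of a cut of $\g$.

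They are also the gaps of a cut of $f\circ\g$, with comparable lengths. By (\ref{interp}), the $k$-th derivative of $f\circ\g_I$ is a sum of terms of size $O(\ell_I^{1-j}\ell_I^{j(1-\eta)})$, with $1\leq j\leq k$. So lemma \ref{criterion} applies.
\end{Proof}

\subsubsection{Making a hypersurface sparse}

The probabilistic estimate below is of the kind known as local nondeterminism; compare \cite{Be}.

\begin{Proposition}\label{rough}
Let $m=\dim M$, and let $K\subset M$ be a non-empty locally finite union of bi-Lipschitz images of $(m-1)$-simplices. There are a sparse set $S$ and a homeomorphism $\varphi\colon M\to M$, regular off $S$, such that $\varphi(S)=K$.
\end{Proposition}
\begin{Proof}
Let $\psi\colon\R^n\to[0,1]$ be smooth, equal to $1$ on $[0,1]^n$, and supported in $(-1,2)^n$. Let the vectors $\xi_{j,u}$ be independent and uniformly distributed in the unit ball of $\R^n$, and put
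$$w(x)=\sum_{j\geq1}\ \sum_{u\in\Z^n}j^{-2}\,2^{-j}\,\psi(2^jx-u)\,\xi_{j,u}.$$
This series and all its subseries are $C^1$, with a $C^1$ bound which does not depend on the $\xi_{j,u}$. Let $\rho$ be the projection of a tubular neighbourhood onto $M$. Choose a smooth function $a>0$ on $M$, so small in the strong $C^1$ topology that
$$x\mapsto\rho\big(x+a(x)w(x)\big)$$
is a $C^1$ diffeomorphism of $M$ for all these series. Let $\varphi_0$ be this map for the full series, and put $S=\varphi_0^{-1}(K)$.

Let $\varphi$ be the map obtained by keeping only the terms whose support meets $S$. It agrees with $\varphi_0$ on $S$, so $\varphi(S)=K$. At distance $\delta$ from $S$, only terms with $2^j\leq3\sqrt n/\delta$ remain. Hence $\varphi$ is regular off $S$. We show that $S$ is almost surely sparse.

Fix $\eta>0$, an integer $r>2/\eta$, and a bound $B$. Let $\mathcal{C}$ be the family of straight paths in $M$ with $C^r$ norm at most $B$. They all lie in one compact set, on a neighbourhood of which $\varphi_0$ has a non-random Lipschitz constant $C_0$. For small $\e$, let $E_x$ be the event that $\varphi_0(x)$ is within $3C_0\e$ of $K$. It occurs whenever $x$ is within $3\e$ of $S$. In terms of $w$, it says that $x+a(x)w(x)$ lies in the inverse image under $\rho$ of the $3C_0\e$-neighbourhood of $K$. By the hypothesis on $K$, and since $\rho$ is a submersion, this set fills a fraction $O(\e/\delta)$ of any ball of radius $\delta$ in the relevant compact region.

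Let $c\in\mathcal{C}$, and mark points $x_1,\dots,x_L$ along it at successive arc-length distances $\e$, where $L=O(1/\e)$. Let $i_1<\dots<i_s$. The point $x_{i_s}$ is at distance at least $\delta=\e(i_s-i_{s-1})/3$ from $x_{i_1},\dots,x_{i_{s-1}}$. So there is a term of $w$, with $2^{-j}$ comparable to $\delta$, whose bump function is $1$ at $x_{i_s}$ and $0$ at these other points. Condition on all the other terms. The earlier events are then decided, while $x_{i_s}+a(x_{i_s})w(x_{i_s})$ is uniformly distributed in a ball of radius comparable to $j^{-2}\delta$. As $j=O(\log(1/\e))$, induction on $s$ gives
$$\Prob\big(E_{x_{i_1}}\cap\dots\cap E_{x_{i_s}}\big)\leq\prod_{l=2}^{s}\frac{C\log^2(1/\e)}{i_l-i_{l-1}}.$$
Let $Y$ be the number of events $E_{x_i}$ which occur. Summing over the indices, the expectation of $\binom{Y}{s}$ is at most $L\lambda^{s-1}$, where $\lambda=C'\log^3(1/\e)\geq1$. Since $\binom{Y}{s}\geq(Y/s)^s$ for $Y\geq s$, we obtain
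$$\Prob(Y\geq3\lambda s)\leq L\,3^{-s}.$$
Take $s=\lceil\e^{-\eta/2}\rceil$, so that $3\lambda s\leq\e^{-\eta}$ for small $\e$.

By the entropy bound of Kolmogorov and Tikhomirov \cite{KT}, the family $\mathcal{C}$ contains a subset with $\exp(O(\e^{-1/r}))$ elements which is $\e$-dense in the uniform norm. Since $1/r<\eta/2$, the Borel--Cantelli lemma applies. Almost surely, for all small dyadic $\e$, every path in this subset has $Y\leq\e^{-\eta}$.

Now take any $c\in\mathcal{C}$, and a path of the subset within $\e$ of it. A point of $c$ which is within $\e$ of $S$ is within $2\e$ of a marked point $x_i$ of that path, and $E_{x_i}$ occurs. Each ball of radius $2\e$ meets $c$ in length at most $12\e$. So the part of $c$ within $\e$ of $S$ has length at most $12\e^{1-\eta}$. Countably many choices of $\eta$ and $B$ suffice, and all straight subpaths of a given smooth path, rescaled to $[0,1]$, belong to one family $\mathcal{C}$. Hence $S$ is almost surely sparse.
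\end{Proof}

\subsubsection{End of the proof}

One implication in the third part of theorem \ref{MAIN} follows from the second part. For the other, let $M$ and $N$ be homeomorphic. In dimensions two and three they are diffeomorphic \cite{Mo,Mu}, and there is nothing to prove.

Let $m=\dim M\geq5$. Proposition \ref{skeleton} in the appendix gives a homeomorphism $f_1\colon M\to N$ which is regular off the $(m-1)$-skeleton $K$ of a smooth triangulation of $M$. Apply proposition \ref{rough} to $K\subset M$ and to $f_1(K)\subset N$, obtaining $S_M,\varphi_M$ and $S_N,\varphi_N$. The homeomorphism
$$f=\varphi_N^{-1}\circ f_1\circ\varphi_M$$
is regular off $S_M$, and $f(S_M)=S_N$. It is admissible by lemma \ref{admissible}, so it induces an isomorphism of thin fundamental groups. This finishes the proof of theorem \ref{MAIN}.

\subsection{The thin fundamental categorical group}

The categorical group $\mathcal{P}_2(M,*)$ of \cite{FP} corresponds to a crossed module $\partial\colon\pi_2^{2,1}(M,*)\to\pi_1^1(M,*)$. Here $\pi_2^{2,1}(M,*)$ consists of the smooth homotopies from the constant loop to a based loop, up to homotopies of rank at most two. The image of $\partial$ is the kernel of $\pi_1^1(M,*)\to\pi_1(M,*)$.

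\begin{Corollary}
If $\mathcal{P}_2(M,*)$ and $\mathcal{P}_2(N,*)$ are isomorphic as abstract strict categorical groups, then $M$ and $N$ are homeomorphic. If $\pi_2^{2,1}(M,*)$ and $\pi_2^{2,1}(N,*)$ are isomorphic as abstract groups, then the universal covers of $M$ and $N$ are homeomorphic.
\end{Corollary}
\begin{Proof}
For the first statement, restrict the isomorphism to objects. For the second, note that paths and rank-1 homotopies lift to the universal cover $\widetilde M$, so the image of $\partial$ is $\pi_1^1(\widetilde M,*)$. This group has trivial centre, because commuting non-trivial elements have the same axis, whereas distinct circles give distinct axes. The kernel of $\partial$ is central, as in any crossed module. Hence $\pi_1^1(\widetilde M,*)$ is the quotient of $\pi_2^{2,1}(M,*)$ by its centre, and theorem \ref{MAIN} applies.
\end{Proof}

Two questions are left open. We do not know whether $\pi_1^1$ can distinguish smooth structures on a topological $4$-manifold. By theorem \ref{MAIN}, it would distinguish any two which are not related by a locally bi-H\"older homeomorphism. We also have not shown that the isomorphisms constructed in \ref{part3} extend to $\mathcal{P}_2$, so it remains possible that the categorical group detects some exotic smooth structures.

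\section{Appendix: Technical Lemmas}

This appendix supplies the homeomorphism $f_1$ used in \ref{part3}. Let $m\geq5$. We quote the following results.
\begin{enumerate}
\item[(A)] Every homeomorphism between smooth $m$-manifolds can be approximated by a locally bi-Lipschitz homeomorphism \cite{Su,TV1}.
\item[(B)] Let $U\subset\R^m$ be open, let $C\subset U$ be compact, and let $D$ be closed, with a neighbourhood $V$. Consider the embeddings $U\to\R^m$ which are sufficiently close to the inclusion and equal to it on $U\cap V$. They can be deformed continuously, without change outside a fixed compact subset of $U$, to embeddings equal to the inclusion on $C\cup(U\cap D)$ \cite[Thm.~5.1]{EK}. We also use the topological isotopy extension theorem of \cite{EK}.
\item[(C)] Let $W$ be a smooth $m$-manifold and let $C\subset W$ be closed. The smooth structures on $W$ which agree with the given one near $C$ are classified, up to concordance relative to $C$, by homotopy classes of maps $W\to\mathrm{Top}/\mathrm{O}$ which are trivial near $C$. Concordant structures are related by an isotopy which is fixed near $C$, and is smaller than any prescribed positive continuous function on $W$. The space $\mathrm{Top}/\mathrm{O}$ is connected and has finite homotopy groups. See \cite[Essays I, IV and V]{KS}.
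\end{enumerate}
The first half of the next proof uses the finiteness technique of Carleson, in the form developed by Tukia and V\"ais\"al\"a \cite{TV2}.

\begin{Lemma}\label{whitney}
Let $W\subset\R^m$ be the interior of an $m$-simplex, and let $g\colon W\to\R^m$ be a bi-Lipschitz embedding. There is a homeomorphism $\theta$ of $W$, extending by the identity to $\partial W$, such that $f=g\theta$ is a diffeomorphism onto $g(W)$, the matrix $(Df)^{-1}$ is bounded, and $|D^kf(x)|=O(\dist(x,\partial W)^{1-k})$ for each $k\geq1$.
\end{Lemma}
\begin{Proof}
Take the Whitney decomposition of $W$ into dyadic cubes, whose sides are comparable to their distances from $\partial W$. Triangulate it by coning the cells from their centres, in order of increasing dimension. Let $X^k$ be the $k$-skeleton. For a simplex $\s$, let $\St\,\s$ be the union of the simplices which meet it. Let $U_\s$ be the open star of its barycentre in the barycentric subdivision. The sets $U_\s$ of the $k$-simplices are disjoint, $U_\s\cap X^k$ is the interior of $\s$, and the closure of $U_\s$ lies in the interior of $\St\,\s$.

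For each $\s$ choose a Whitney cube containing it, of side $2^{-j}$. Choose $u,v\in\Z^m$ within bounded distances of $2^j\s$ and $2^jg(\s)$. The {\it model at $\s$} of a map $f\colon W\to\R^m$ is the map
$$x\mapsto2^jf\big(2^{-j}(x+u)\big)-v,$$
defined on the rescaled star $2^j\St\,\s-u$. There are finitely many rescaled triangulated stars. The changes of scale between simplices in a common star, in source and in target, form a finite set of affine maps.

Let $\Theta$ be the group of homeomorphisms of $W$ which, for the metric $|dx|/\dist(x,\partial W)$, move points a bounded distance and are uniformly continuous together with their inverses. They extend by the identity to $\partial W$. For $\theta\in\Theta$, the models of $g\theta$ lie in a compact set of embeddings, by the Arzel\`a--Ascoli theorem. A product of homeomorphisms compactly supported in the sets $U_\s$, with $\dim\s=k$, belongs to $\Theta$ if their rescalings lie in a compact set. It suffices to find $\theta\in\Theta$ such that $g\theta$ is a diffeomorphism with only finitely many models, since all the estimates then follow by rescaling.

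{\bf Finitely many models.}
Suppose, by induction on $k$, that $f=g\theta$ with $\theta\in\Theta$, and that the models of $f$ at simplices of dimension less than $k$ have only finitely many restrictions to neighbourhoods of those simplices of some fixed size. We can then sort the $k$-simplices into finitely many classes, so that within a class the rescaled stars coincide, and the models agree on a fixed neighbourhood $V$ of $\partial\s$. The closure $\mathcal{F}$ of the set of models in a class is a compact set of embeddings.

Let $D\subset V$ be a closed neighbourhood of $\partial\s$, and let $C\subset U_\s$ be a compact neighbourhood of $\s\setminus\mathrm{int}\,D$. For $\alpha_0\in\mathcal{F}$ and $\alpha\in\mathcal{F}$ close to it, apply (B) to $\alpha_0^{-1}\alpha$ on $U_\s$. This gives a homeomorphism $\theta_\alpha$, compactly supported in $U_\s$ and continuous in $\alpha$, such that $\alpha\theta_\alpha=\alpha_0$ on $C\cup D$. Cover $\mathcal{F}$ by finitely many compact neighbourhoods on which such a construction is defined. For each $k$-simplex, use one of them which contains its model, and compose $f$ with the corresponding $\theta_\alpha$. This completes the inductive step. After the step $k=m$, the map $f$ has finitely many models.

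{\bf Smoothing the models.}
We now prove the following by induction on $k$: there is a map $f=g\theta$, with $\theta\in\Theta$ and with finitely many models, and an isotopy $\theta_t$ of $W$, starting at the identity and fixed near $X^{k-1}$, such that $f\theta_1$ is a diffeomorphism. For $k=0$ the isotopy exists by (C), since $W$ is contractible. The case $k=m+1$ is the lemma.

Assume the statement for $k$. By (C), we may take the isotopy so small that it keeps the interior of each $k$-simplex $\s$ inside $U_\s$. By isotopy extension, there is an isotopy $\theta_t^\s$, compactly supported in $U_\s$, which agrees with $\theta_t$ near $\s$. Let $\theta_t'$ be the product of these, and put $f'=f\theta_1'$. The isotopy $(\theta_t')^{-1}\theta_t$ is fixed near $X^k$ and turns $f'$ into a diffeomorphism. However, $f'$ may have infinitely many models.

Consider the $k$-simplices at which $f$ has one given model, and identify their stars by rescaling. Each of them gives a smooth structure on the interior of $\St\,\s$, pulled back by the model of $f\theta_1^\s$. Any two of these structures agree near $\s$ and near the complement of $U_\s$. The one-point compactification of $U_\s\setminus\s$ has the homotopy type of a finite complex. So, by (C), the structures fall into finitely many classes under isotopies compactly supported in $U_\s\setminus\s$.

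Choose one simplex in each class, and use the rescaled copy of its $\theta_1^\s$ for all the simplices in that class. Let $f''$ be the composite of $f$ with all these homeomorphisms. It has finitely many models, and it lies in $g\Theta$. The smooth structures pulled back by $f''$ and by $f'$ are related by isotopies supported in the disjoint sets $U_\s\setminus\s$, hence by an isotopy fixed near $X^k$. Composing it with $(\theta_t')^{-1}\theta_t$ gives an isotopy which is fixed near $X^k$ and turns $f''$ into a diffeomorphism. This is the statement for $k+1$.
\end{Proof}

\begin{Proposition}\label{skeleton}
Let $M$ and $N$ be homeomorphic smooth manifolds of dimension $m\geq5$. There is a homeomorphism $f_1\colon M\to N$ which is regular off the $(m-1)$-skeleton $K$ of a smooth triangulation of $M$.
\end{Proposition}
\begin{Proof}
By (A) there is a locally bi-Lipschitz homeomorphism $f_0\colon M\to N$. Triangulate $M$ so finely that $f_0$ maps each simplex into a chart. Apply lemma \ref{whitney} on each $m$-simplex. The result is a homeomorphism $f_1$ which equals $f_0$ on $K$, is a diffeomorphism outside $K$, and satisfies the required estimates there.

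To see that $f_1$ is locally Lipschitz, take a short geodesic. Between its first and last points on $K$ use the Lipschitz bound for $f_0$, and on the remaining parts use the bound for $Df_1$. The same argument, with $f_0(K)$ in place of $K$, applies to $f_1^{-1}$.
\end{Proof}

\begin{thebibliography}{TV2}

\bibitem[Ba]{Ba} J. W. Barrett, Holonomy and path structures in general relativity and Yang--Mills theory, Internat. J. Theoret. Phys. 30 (1991), 1171--1215.

\bibitem[BP]{BP} V. N. Berestovskii and C. P. Plaut, Covering $\R$-trees, $\R$-free groups, and dendrites, Adv. Math. 224 (2010), 1765--1783.

\bibitem[Be]{Be} S. M. Berman, Local nondeterminism and local times of Gaussian processes, Indiana Univ. Math. J. 23 (1973), 69--94.

\bibitem[BL]{BL} F. Bischoff and D. Lee, Thin homotopy and the signature of piecewise linear surfaces, arXiv:2506.16657.

\bibitem[CP1]{CP1} A. Caetano and R. F. Picken, An axiomatic definition of holonomy, Internat. J. Math. 5 (1994), 835--848.

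\bibitem[CP2]{CP2} A. Caetano and R. F. Picken, On a family of topological invariants similar to homotopy groups, Rend. Istit. Mat. Univ. Trieste 30 (1998), 81--90.

\bibitem[Ch]{Ch} I. Chiswell, Introduction to $\Lambda$-trees, World Scientific, 2001.

\bibitem[D]{D} R. M. Dudley, Continuity of homomorphisms, Duke Math. J. 28 (1961), 587--594.

\bibitem[E1]{E1} K. Eda, The fundamental groups of one-dimensional spaces and spatial homomorphisms, Topology Appl. 123 (2002), 479--505.

\bibitem[E2]{E2} K. Eda, Homotopy types of one-dimensional Peano continua, Fund. Math. 209 (2010), 27--42.

\bibitem[EK]{EK} R. D. Edwards and R. C. Kirby, Deformations of spaces of imbeddings, Ann. of Math. 93 (1971), 63--88.

\bibitem[FP]{FP} J. Faria Martins and R. Picken, On two-dimensional holonomy, arXiv:0710.4310.

\bibitem[HL]{HL} B. Hambly and T. Lyons, Uniqueness for the signature of a path of bounded variation and the reduced path group, Ann. of Math. 171 (2010), 109--167.

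\bibitem[Hi]{Hi} G. Higman, Unrestricted free products, and varieties of topological groups, J. London Math. Soc. 27 (1952), 73--81.

\bibitem[KS]{KS} R. C. Kirby and L. C. Siebenmann, Foundational essays on topological manifolds, smoothings, and triangulations, Ann. of Math. Studies 88, Princeton, 1977.

\bibitem[KT]{KT} A. N. Kolmogorov and V. M. Tikhomirov, $\e$-entropy and $\e$-capacity of sets in function spaces, Uspekhi Mat. Nauk 14 (1959), no.~2, 3--86.

\bibitem[LP]{LP} M. Laczkovich and D. Preiss, $\alpha$-variation and transformation into $C^n$ functions, Indiana Univ. Math. J. 34 (1985), 405--424.

\bibitem[MP]{MP} M. Mackaay and R. Picken, Holonomy and parallel transport for abelian gerbes, Adv. Math. 170 (2002), 287--339.

\bibitem[Me]{Me} C. Meneses, Thin homotopy and the holonomy approach to gauge theories, arXiv:1904.10822.

\bibitem[Mo]{Mo} E. E. Moise, Geometric topology in dimensions 2 and 3, Springer, 1977.

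\bibitem[Mu]{Mu} J. Munkres, Obstructions to the smoothing of piecewise-differentiable homeomorphisms, Ann. of Math. 72 (1960), 521--554.

\bibitem[SW]{SW} U. Schreiber and K. Waldorf, Smooth functors vs. differential forms, arXiv:0802.0663.

\bibitem[Su]{Su} D. Sullivan, Hyperbolic geometry and homeomorphisms, in Geometric Topology (Athens, Georgia, 1977), Academic Press, 1979, 543--555.

\bibitem[T]{T} T. Tlas, On the holonomic equivalence of two curves, arXiv:1311.6611.

\bibitem[TV1]{TV1} P. Tukia and J. V\"ais\"al\"a, Lipschitz approximation and quasiconformal extension, Ann. Acad. Sci. Fenn. Ser. A I Math. 6 (1981), 303--342.

\bibitem[TV2]{TV2} P. Tukia and J. V\"ais\"al\"a, Quasiconformal extension from dimension $n$ to $n+1$, Ann. of Math. 115 (1982), 331--348.

\bibitem[Y]{Y} Y. Yomdin, The geometry of critical and near-critical values of differentiable mappings, Math. Ann. 264 (1983), 495--515.

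\end{thebibliography}

\end{document}
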